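\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\OC}{\mathcal{O}^{\mathbb{C}}}
\newcommand{\Pot}{\mathcal{K}}
\newcommand{\gm}{\mathrm{g}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{A direct construction of the hyperk\"ahler structure on complexified
Hermitian-symmetric affine coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tumpach's theorem that the complexification of a
Hermitian-symmetric affine coadjoint orbit of a semi-simple $L^*$-group of
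compact type is hyperk\"ahler. The proof also yields the fibration over the
orbit of compact type, the identification with the cotangent space, and the
explicit formulas for the metric. It is the same in finite and in infinite
dimension, and uses neither Mostow's decomposition, nor roots, nor any
classification. The K\"ahler potential of the original statement lacks a term,
which we supply.

\begin{center}\textbf{R\'esum\'e}\end{center}
Nous donnons une preuve courte d'un th\'eor\`eme de Tumpach~: la complexifi\'ee
d'une orbite coadjointe affine hermitienne sym\'etrique de type compact est
hyperk\"ahl\'erienne. La preuve fournit aussi les formules explicites, sans
d\'ecomposition de Mostow, sans racines et sans classification. Nous corrigeons
au passage l'expression du potentiel.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Or$ be a coadjoint orbit of a compact semi-simple Lie group. By the work
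of P.~B.~Kronheimer \cite{Kro}, O.~Biquard \cite{Biq} and A.~G.~Kovalev
\cite{Kov} on Nahm's equations, the complexified orbit $\OC$ and the cotangent
space $T'\Or$ carry hyperk\"ahler metrics. When $\Or$ is Hermitian-symmetric,
O.~Biquard and P.~Gauduchon found closed formulas for these metrics, on $\OC$ in
\cite{BG1} and on $T'\Or$ in \cite{BG2}, and matched the two in \cite{BG3}.
Further treatments of the finite-dimensional case are due to I.~V.~Mykytyuk
\cite{Myk} and R.~J.~Bremigan \cite{Bre}. Both use strongly orthogonal roots.

In infinite dimension derivations need not be inner, and spaces such as the
restricted Grassmannian arise as orbits of \emph{affine} coadjoint actions of
$L^*$-groups. A.~B.~Tumpach extended the results of Biquard and Gauduchon to
these orbits in \cite{Tum}. Her proof requires Mostow's decomposition theorem
for $L^*$-groups \cite{TumM}, a theory of strongly orthogonal roots in
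$L^*$-algebras together with an approximation by finite-dimensional subalgebras,
and Ekeland's version of the Hopf--Rinow theorem \cite{Eke}. For the formulas on
the complex orbit it refers to the computations of \cite{BG1}.

In this paper we prove the four theorems of \cite{Tum} without these tools. The
central one is Theorem~\ref{hk}, and we keep the numbering of the arXiv version
of \cite{Tum} for all four. Everything comes from the formula
$\ad z=e^{H}(\ad x)e^{-H}$ at a point $z=e^{ia}\cdot x$, where $H=\ad(ia)$ is a
Hermitian operator. First, the inequalities $\cosh H\geq1$ and
$\sinh H/H\geq1$ show that the two maps relating $T\Or$ and $\OC$ do not
decrease lengths, so they are diffeomorphisms by path lifting. Second, the
operator defining the metric is visibly symmetric and visibly a product of two
positive operators. The two factors therefore commute, and the metric is
positive. This commutation is all that is needed in place of root theory.

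Several ingredients are borrowed. The frame in which we compute, the formulas
to be proved and the use of Hitchin's lemma come from \cite{BG1,BG2,BG3,Tum}.
Path lifting is the classical argument of the Cartan--Hadamard theorem (see
\cite{Lan} for Hilbert manifolds). The closest work on the algebraic side is
\cite[\S4]{Bre}, which contains, in finite dimension, the identity $\ad u=CIC$
and the commutation of Lemma~\ref{key}. There the commutation is proved by a
separate bracket computation, and the bijectivity on the fibres by reduction to
a Cartan subspace. Here both are read off from the formula for $\ad z$.

One formula of \cite{Tum} has to be changed. The potential printed there,
$c\,\Re\langle y,\pi(y)\rangle$, must be replaced by
$c\,\Re\langle y,\pi(y)\rangle-\frac c2\|\pi(y)\|^2$. Remark~\ref{corr} shows
that the extra term cannot be omitted. The metric and the complex structures are
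not affected.

Section~\ref{prel} fixes the notation and proves two classical lemmas. The
fibration $\OC\to\Or$ is constructed in section~\ref{s3} and the hyperk\"ahler
structure in section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} transport this
structure to the cotangent space. The Appendix contains one lemma, which is used
only for the nearest-point property in Theorem~\ref{fib} and for the curvature
formula in Theorem~\ref{cot}.

\section{Preliminaries}\label{prel}

Let $\g$ be a semi-simple $L^*$-algebra of compact type, of finite or infinite
dimension. It is a real Hilbert space with a continuous Lie bracket for which
every $\ad\xi$ is skew-symmetric. We write $(\cdot\,,\cdot)$ for the scalar
product and for its complex bilinear extension to $\g^\C=\g\oplus i\g$, and
$\langle\xi,\eta\rangle=(\bar\xi,\eta)$ for the Hermitian product. Let $G$ and
$G^\C$ be the corresponding connected groups.

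Given a bounded skew-symmetric derivation $\mathbb D$ of $\g$, adjoin to $\g$ an
element $D$ with $[D,\xi]=\mathbb D\xi$, and put
\[
\Or=G\cdot D\subset D+\g,\qquad \OC=G^\C\cdot D\subset D+\g^\C ,
\]
with their structures of homogeneous manifolds. The affine orbits of \cite{Tum}
are obtained by the translation $y=z-D$. Scalar products are only ever taken
between elements of $\g^\C$. For $x\in\Or$, let $\kk_x$ be the kernel of $\ad x$
in $\g$ and $\m_x$ its orthogonal complement. That $\Or$ is
\emph{Hermitian-symmetric} means that
\[
[\kk_x,\kk_x]\subset\kk_x,\qquad[\kk_x,\m_x]\subset\m_x,\qquad
[\m_x,\m_x]\subset\kk_x,\qquad (\ad x)^2=-c^2\ \text{ on }\m_x .
\]
For an irreducible orbit, $c$ is a positive constant. In general $c$ is an
operator which is a positive constant on each simple ideal. It is bounded and
has a bounded inverse, since the K\"ahler metric of $\Or$ is required to be
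strong.

\emph{We may and do assume that $c=1$.} Indeed, $y\mapsto c^{-1}y$ is an
equivariant isomorphism onto the orbit defined by $c^{-1}\mathbb D$. It turns
distances into those of the scalar product $(c^2\cdot\,,\cdot)$, and the metrics
and forms of \cite{Tum} into those written below for the scalar product
$(c^3\cdot\,,\cdot)$. Both products are invariant and equivalent to the given
one, and the maps $\Phi$, $\pi$, $\Upsilon$ constructed below do not depend on
which one is used.

When $x$ is fixed we write $\kk$, $\m$, and $I=\ad x$. Thus $I$ vanishes on
$\kk$, commutes with $\ad\kk$, and is an orthogonal complex structure on $\m$.
For $b,b'\in\m$, the relation $I[b,b']=0$ gives
\begin{equation}\label{I}
[Ib,b']=-[b,Ib'],\qquad [Ib,Ib']=[b,b'].
\end{equation}
An element $\xi\in\g^\C$ generates the vector field $X^\xi(z)=[\xi,z]$ on $\OC$.
The Kirillov--Kostant--Souriau form is the closed holomorphic $2$-form
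\[
\omega^\C_z(X^\xi,X^\eta)=([z,\xi],\eta).
\]
The K\"ahler structure of $\Or$ is given at $x$ by $IX^b=X^{Ib}$ and
$\gm_\Or(X^b,X^{b'})=(b,b')$, for $b,b'\in\m$.

We regard $T\Or$ as the set of pairs $(x,a)$ with $a\in\m_x$, such a pair
standing for $X^a(x)$. The curvature is then $R_{b,b'}=\ad[b,b']$, with the sign
convention of \cite{Tum}. As in any symmetric space, a path in $T\Or$ starting
at $(x,a)$ can be written $k_t\cdot(x,a_t)$, where $k_t\in G$, $k_0=1$, and both
$a_t$ and $b_t=k_t^{-1}\dot k_t$ lie in $\m_x$. The pair $(b_t,\dot a_t)$ gives
the horizontal and vertical components of its velocity for the Levi-Civita
connection. We equip $T\Or$ with the metric $\gm_0=\|b\|^2+\|\dot a\|^2$.

Call a Riemannian manifold \emph{complete} if every path of finite length
defined on an interval $[0,\tau)$ has a limit at $\tau$. Hilbert spaces are
complete, and so is $G$ with its left-invariant metric. Hence so is
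$(T\Or,\gm_0)$: if the path above has finite length, then so do $k_t$ and $a_t$.

\begin{lem}[Hadamard]\label{had}
Let $f:M\to N$ be a local diffeomorphism of Riemannian Hilbert manifolds with
$\|f_*X\|\geq\|X\|$ for all $X$. If $M$ is complete, $N$ is connected, and some
$n_0\in N$ has exactly one preimage, then $f$ is a diffeomorphism.
\end{lem}

\begin{proof}[Proof of Lemma \ref{had}]
Let $\gamma:[0,1]\to N$ be a smooth path. A lift of $\gamma$ with given origin
is unique, and it can be continued beyond any $\tau<1$ at which it is defined. A
lift defined on $[0,\tau)$ is no longer than $\gamma$, so it extends to $\tau$.
Lifts therefore exist on all of $[0,1]$. If $\gamma$ joins $n_0$ to $n$, lifting
$\gamma$ and its reverse gives mutually inverse maps between $f^{-1}(n_0)$ and
$f^{-1}(n)$. So $f$ is bijective.
\end{proof}

\begin{lem}[{Hitchin \cite[Lemma 6.8]{Hit}}]\label{hit}
Let $\gm$ be a strong Riemannian metric on a Hilbert manifold, and let $I_1$,
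$I_2$, $I_3=I_1I_2=-I_2I_1$ be orthogonal almost complex structures. If the
three forms $\omega_j=\gm(I_j\cdot\,,\cdot)$ are closed, then the $I_j$ are
parallel, that is, the structure is hyperk\"ahler.
\end{lem}

\begin{proof}[Proof of Lemma \ref{hit}]
The closed form $\Omega=\omega_2+i\omega_3$ satisfies
$\Omega(X,Y)=\gm(I_2(X-iI_1X),Y)$. Hence a complex vector field $X$ is of type
$(0,1)$ for $I_1$ exactly when $\iota_X\Omega=0$. For two such fields,
$\iota_{[X,Y]}\Omega=L_X\iota_Y\Omega-\iota_YL_X\Omega=0$, so the Nijenhuis
tensor of $I_1$ vanishes. Koszul's formula expresses $\nabla I_1$ linearly in
terms of this tensor and of $d\omega_1$ (\cite[Ch.~IX, \S4]{KN}; the dimension
plays no role). Thus $\nabla I_1=0$. Now permute the indices cyclically.
\end{proof}

\section{The fibration of the complex orbit $\OC$ over the orbit of compact
type $\Or$}\label{s3}

The theorem of this section is usually deduced from Mostow's decomposition or
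one of its Banach versions (see \cite{TumM,Mig}). For a symmetric orbit it is
enough to compute one differential. The inequality below is a quantitative form
of the minimizing property proved in \cite{BG1,Tum}.

\begin{thm}\label{fib}
The map $\Phi:T\Or\to\OC$, $\Phi(x,a)=e^{ia}\cdot x$, is a $G$-equivariant
diffeomorphism. The resulting $G$-equivariant projection
$\pi:e^{ia}\cdot x\mapsto x$ satisfies
\begin{equation}\label{near}
\|z-x'\|^2\geq\|z-\pi(z)\|^2+\|\pi(z)-x'\|^2\qquad(z\in\OC,\ x'\in\Or).
\end{equation}
In particular $\pi(z)$ is the unique point of $\Or$ nearest to $z$.
\end{thm}

The following notation is used throughout. Fix $x\in\Or$ and $a\in\m$. The
operator $H=\ad(ia)$ is Hermitian on $\g^\C$ and exchanges $\kk^\C$ and $\m^\C$.
Its real even functions preserve $\kk$ and $\m$. In particular
\[
C=\cosh H,\qquad E=\frac{\sinh H}{H}
\]
are symmetric operators on $\m$, and both are $\geq1$. Separating even and odd
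powers of $H$, we get $z=e^{ia}\cdot x=e^Hx=u+iv$ with
\begin{equation}\label{uv}
u=\cosh(H)x\in x+\kk,\qquad v=\Im z=-EIa\in\m .
\end{equation}
On $\m$ we define
\[
S=I^{-1}\ad u,\qquad C'=I^{-1}CI .
\]
Since $[\m,v]\subset\kk$, we have for every $\xi\in\m^\C$:
\begin{equation}\label{comp}
\text{the $\m^\C$-component of $X^\xi(z)$ is }\ [\xi,u]=-IS\xi .
\end{equation}

\begin{lem}\label{key}
For $\xi\in\m^\C$ one has $X^\xi(z)=-e^HIC\xi$. Moreover $S=C'C=CC'$. The
operator $S$ is symmetric, commutes with $I$, and satisfies $S\geq1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
We have $\ad z=e^HIe^{-H}$, and $I$ kills $\sinh(H)\xi\in\kk^\C$. This gives the
first formula. Its $\m^\C$-component is $-CIC\xi$, so $\ad u=CIC$ on $\m$ by
\eqref{comp}, and $S=C'C$. On the other hand $S$ is the product of the commuting
skew-symmetric operators $I^{-1}$ and $\ad u$. It is therefore symmetric and
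commutes with $I$. Taking adjoints gives $C'C=CC'$. Finally, a product of two
commuting symmetric operators $\geq1$ is $\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fib}]
Equivariance is clear. Differentiating $k_te^{ia_t}\cdot x$ at $t=0$ gives
\begin{equation}\label{dphi}
\Phi_*(b,\dot a)=X^b(z)+e^H\Big[\frac{1-e^{-H}}{H}\,i\dot a,\;x\Big]
=-e^HI\,(Cb+iE\dot a),
\end{equation}
because $I$ kills the odd part of $(1-e^{-H})/H$ applied to $\dot a$, and the
even part is $E$. Thus $\Phi_*$ is an isomorphism onto $e^H\m^\C=T_z\OC$. The
$\m^\C$-component of \eqref{dphi} is $-CICb-i\,CIE\dot a$, whose squared norm is
at least $\|b\|^2+\|\dot a\|^2$. So $\Phi$ does not decrease lengths, when $\OC$
has the metric induced by $\g^\C$. If $\Phi(x,a)=D$, then $v=0$, so $a=0$ by
\eqref{uv}, and $x=D$. By Lemma~\ref{had}, $\Phi$ is a diffeomorphism.

For \eqref{near}, Lemma~\ref{app} of the Appendix provides $W\in\m$ with
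$u-x=[W,IW]$. Since $\ad x'$ has norm at most $1$,
\[
(u-x,\,x'-x)=(IW,[x'-x,W])=(IW,[x',W])-\|W\|^2\leq0 .
\]
It remains to expand
$\|z-x'\|^2=\|z-x\|^2+\|x-x'\|^2-2(u-x,\,x'-x)$.
\end{proof}

From now on $\xi=\xi_1+i\xi_2$ and $\eta=\eta_1+i\eta_2$ denote elements of
$\m^\C$, with $\xi_j,\eta_j\in\m$.

\begin{prop}\label{frame}
Let $x=\pi(z)$. The map $\xi\mapsto X^\xi(z)$ is an isomorphism from $\m_x^\C$
onto $T_z\OC$, and
\[
\pi_*X^\xi=X^{\xi_1}(x)=-I\xi_1 .
\]
The fibre $\pi^{-1}(x)$ is the orbit of $x$ under the connected subgroup of
$G^\C$ with Lie algebra $\kk_x\oplus i\m_x$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{frame}]
Lemma~\ref{key} and \eqref{dphi} give $X^\xi(z)=\Phi_*(\xi_1,E^{-1}C\xi_2)$,
which proves the first two assertions. It follows that the vector fields
generated by $i\m_x$ are tangent to the closed submanifold $\pi^{-1}(x)$. So are
those generated by $\kk_x$, by equivariance. Hence the fibre contains the orbit,
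and the reverse inclusion is the definition of $\pi$.
\end{proof}

\section{The hyperk\"ahler structure of the complex orbit $\OC$}\label{s4}

In the frame of Proposition~\ref{frame}, the three symplectic forms are all
expressed by the single operator $S$, and the quaternionic relations can be read
off. Our convention is $d^cf(X)=-df(iX)$.

\begin{thm}\label{hk}
There is a $G$-invariant hyperk\"ahler structure $(\gm,I_1,I_2,I_3)$ on $\OC$
such that $I_1=i$, $\omega_2+i\omega_3=\omega^\C$, and $(\gm,I_2)$ restricts to
the K\"ahler structure of $\Or$. One has $\omega_1=dd^c\Pot$, where
\begin{equation}\label{pot}
\Pot(z)=\Re\langle z-D,\,\pi(z)-D\rangle-\tfrac12\|\pi(z)-D\|^2 .
\end{equation}
At a point $z$, with $x=\pi(z)$, $b,b'\in\m_x$ and $\xi,\eta\in\m_x^\C$,
\begin{gather*}
\omega_1(X^\xi,X^\eta)=\Im\big(\langle X^{i\xi_2},\pi_*X^{\eta_1}\rangle
-\langle X^{i\eta_2},\pi_*X^{\xi_1}\rangle\big),\\
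\gm(X^b,X^{b'})=\gm(X^{ib},X^{ib'})=\Re\langle X^b(z),X^{b'}(x)\rangle,
\qquad\gm(X^b,X^{ib'})=0,\\
I_2X^b=X^{Ib},\qquad I_2X^{ib}=-X^{iIb}.
\end{gather*}
\end{thm}

\begin{proof}[Proof of Theorem \ref{hk}]
Define $\omega_1=dd^c\Pot$ and $\gm(X,Y)=\omega_1(X,iY)$. For $X\in T_z\OC$,
\[
d\Pot(X)=(\Re X,\,x-D)+(u-x,\,\pi_*X)=(\Re X,\,x-D),
\]
since $u-x\in\kk$ and $\pi_*X\in\m$. Hence $d^c\Pot(X)=(\Im X,\,\pi(z)-D)$, and
\[
\omega_1(X,Y)=(\pi_*X,\Im Y)-(\pi_*Y,\Im X).
\]
Inserting Proposition~\ref{frame} and \eqref{comp}, we obtain
\begin{align}
\omega_1(X^\xi,X^\eta)&=(S\xi_1,\eta_2)-(S\xi_2,\eta_1),\label{om1}\\
\gm(X^\xi,X^\eta)&=(S\xi_1,\eta_1)+(S\xi_2,\eta_2),\label{met}\\
\omega^\C(X^\xi,X^\eta)&=(IS\xi,\eta).\label{omc}
\end{align}
The first two lines are the stated formulas for $\omega_1$ and $\gm$, again by
\eqref{comp}. By Lemma~\ref{key}, $\gm$ is a strong Riemannian metric. In the
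coordinates $(\xi_1,\xi_2)$, set
\[
I_1(\xi_1,\xi_2)=(-\xi_2,\xi_1),\quad I_2(\xi_1,\xi_2)=(I\xi_1,-I\xi_2),\quad
I_3(\xi_1,\xi_2)=(I\xi_2,I\xi_1).
\]
These operators have square $-1$ and satisfy $I_3=I_1I_2=-I_2I_1$. They preserve
$\gm$, because $S$ commutes with $I$. Comparing \eqref{met} with \eqref{om1} and
with the real and imaginary parts of \eqref{omc} gives
\[
\gm(I_1\cdot\,,\cdot)=\omega_1,\qquad\gm(I_2\cdot\,,\cdot)=\Re\,\omega^\C,\qquad
\gm(I_3\cdot\,,\cdot)=\Im\,\omega^\C .
\]
These three forms are smooth and closed. So the $I_j$ are smooth, and the
structure is hyperk\"ahler by Lemma~\ref{hit}. It is $G$-invariant because $\pi$
and $S$ are equivariant. Along $\Or$ we have $S=1$, and $(\gm,I_2)$ restricts to
$(\gm_\Or,I)$.
\end{proof}

\begin{rem}\label{corr}
The potential in Theorem~4.1 of \cite{Tum} is $\Pot+h$, where
$h=\frac12\|\pi-D\|^2$. The function $h$ is not pluriharmonic. Indeed, $\pi-D$
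vanishes on the fibre over $D$, so at the points of that fibre
\[
dd^ch\,(X^\xi,iX^\xi)=\|\pi_*X^\xi\|^2+\|\pi_*X^{i\xi}\|^2=\|\xi\|^2 .
\]
There $\Pot+h$ produces \eqref{met} with $S+1$ in place of $S$. A different
normalization of $d^c$ does not help: $S=1$ at $a=0$, whereas $S\geq C\neq1$ for
$a\neq0$, since $C=1$ would make $a$ central. When $D$ lies in $\g$, formula
\eqref{pot} reads $\Pot=\Re\langle z,\pi(z)\rangle-\Re\langle z,D\rangle$. This
is the potential of \cite{BG1} minus a pluriharmonic function.
\end{rem}

\section{Passing from the complex orbit $\OC$ to the cotangent space
$T'\Or$}\label{s5}

We identify $T'\Or$ with $T\Or$ by means of $\gm_\Or$. The map adapted to
Liouville's form is not $\Phi^{-1}$ but the following one, taken from
\cite{BG3,Tum}. Formula \eqref{dphi} applies to it as well.

\begin{thm}\label{ups}
The map $\Upsilon:\OC\to T\Or$, $\Upsilon(z)=(\pi(z),-I\,\Im z)$, where
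$I=\ad\pi(z)$, is a $G$-equivariant diffeomorphism of fibre bundles over $\Or$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ups}]
The map $\Upsilon\circ\Phi$ is equivariant and covers the identity of $\Or$. So
it suffices to show that $a\mapsto v=-EIa$ is a diffeomorphism of $\m$. By
\eqref{dphi} with $b=0$, its differential is $-CIE$, which is invertible and
does not decrease norms. The only preimage of $0$ is $0$, and Lemma~\ref{had}
applies.
\end{proof}

\section{The metric on the cotangent space $T'\Or$}\label{s6}

Let $\tilde\gm=\Upsilon_*\gm$. We show that it is given by the formula of
\cite{BG2,Tum}. As before, tangent vectors to $T\Or$ are written as pairs
(horizontal part, vertical part).

\begin{thm}\label{cot}
At a point $(x,V)$ of $T\Or$, the hyperk\"ahler metric $\tilde\gm$ is
\[
\tilde\gm\big((b,w),(b',w')\big)=(A_Vb,b')+(A_V^{-1}w,w'),
\]
where
\[
A_V=1+IR_{IW,W},\qquad W=\varphi(IR_{IV,V})V,\qquad
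\varphi(t)=\Big(\frac{\sqrt{1+t}-1}{t}\Big)^{1/2}.
\]
It restricts to $\gm_\Or$ on the zero section. Moreover $\Upsilon$ carries $I_2$
to the natural complex structure of $T'\Or$, and $\omega_1-i\omega_3$ to
Liouville's complex symplectic form.
\end{thm}

\begin{proof}[Proof of Theorem \ref{cot}]
Let $\Upsilon(z)=(x,V)$. By equivariance, $\Upsilon_*X^{\xi_1}$ is the velocity
of $e^{t\xi_1}\cdot(x,V)$, which is $(\xi_1,0)$. The vector $X^{i\xi_2}$ is
tangent to the fibre, and its imaginary part is $[\xi_2,u]=-IS\xi_2$. Hence
\[
\Upsilon_*X^\xi=(\xi_1,-S\xi_2).
\]
So \eqref{met} becomes $(Sb,b')+(S^{-1}w,w')$. By Lemma~\ref{app},
$u=x+[W,IW]$, and therefore $S=1+I\ad[IW,W]=A_V$. For $V=0$ this is the
identity.

Likewise $I_2$ becomes $(b,w)\mapsto(Ib,-Iw)$, which is the complex structure of
the cotangent space of a K\"ahler manifold. The form \eqref{om1} becomes
$(w,b')-(w',b)$, which is Liouville's real symplectic form. The complex Liouville
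form is the $(2,0)$-form having this real part, namely
$\omega_1-i\,\omega_1(I_2\cdot\,,\cdot)=\omega_1-i\omega_3$.
\end{proof}

\appendix
\section{Functional calculus in place of strongly orthogonal roots}

We keep the notation of section~\ref{s3}. The identity below is obtained in
\cite{BG2,Tum} by means of strongly orthogonal roots. We derive it from
Lemma~\ref{key} alone. Note first that, by \eqref{I}, for $b,b'\in\m$,
\[
IR_{Ib,b}\,b'=[[Ib,b],Ib']=-(\ad Ib)^2b'-(\ad b)^2b'.
\]
So $IR_{Ib,b}$ is a non-negative symmetric operator on $\m$, and
$\varphi(IR_{Ib,b})$ is well defined.

\begin{lem}\label{app}
Let $V=-Iv$ and $W=\varphi(IR_{IV,V})V$, with $\varphi$ as in
Theorem~\ref{cot}. Then $u-x=[W,IW]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{app}]
Let $L$ be the non-negative square root of $H^2=-(\ad a)^2$ on $\g$, so that
$\ker L=\ker\ad a$. On $\m$ we have $L=\operatorname{argcosh}C$, and we put
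$L'=I^{-1}LI=\operatorname{argcosh}C'$. By Lemma~\ref{key}, $L$ and $L'$ commute
on $\m$. For a real continuous function $f$ on $[0,\infty)$, set
\[
a_f=f(L')a,\qquad\text{so that}\qquad Ia_f=f(L)Ia .
\]
Then $La_f=f(L')La=0$, that is, $[a,a_f]=0$. Hence $\ad a_f$ commutes with
$\ad a$, and so with all continuous functions of $L$. Using \eqref{I}, we get
\begin{gather}
[a_f,Ia_f]=f(L)[a_f,Ia]=f(L)[a,Ia_f]=f(L)^2[a,Ia],\label{a1}\\
[[a,Ia],a_f]=[a,[Ia,a_f]]=-[a,[a,Ia_f]]=L^2Ia_f .\label{a2}
\end{gather}
Let $q(t)=\sqrt{\cosh t-1}/t$. Since $H^2x=[a,Ia]$, formulas \eqref{uv} and
\eqref{a1} give
\[
u-x=q(L)^2[a,Ia]=[a_q,Ia_q].
\]

It remains to see that $W=-a_q$. Let $s(t)=\sinh t/t$. By \eqref{uv},
$V=IEIa=-a_s$. By \eqref{a1} and \eqref{a2},
\[
IR_{IV,V}\,a_f=-I\big[s(L)^2[a,Ia],\,a_f\big]=-I\sinh^2(L)\,Ia_f=a_{f\sinh^2}.
\]
Iterating, and approximating $\varphi$ uniformly by polynomials on a compact
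interval, we find $W=-a_f$ with $f(t)=s(t)\,\varphi(\sinh^2t)=q(t)$.
\end{proof}

\end{document}
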